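\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\td}{\mathrm{d}}
\newcommand{\ex}{\mathds{E}}
\newcommand{\wass}{\mathds{W}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\textsc{A Short Proof of a Multi-Dimensional Central Limit Bound and its Application to the Endpoint Moment Condition}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Building on work of Davie, Zh\=ang \cite{zhang} proved that under Cram\'er's condition a normalised sum of $m$ i.i.d.\ random vectors lies within $O(m^{-(n-2)/2})$ of a polynomial image of a normal vector in the Vaserstein distance $\wass_p$, provided that $p$ is even and a moment of order $p(n-2)+2+\tau$ is finite. This article gives a short self-contained proof which compares the two characteristic functions directly and expands no density. Taylor's theorem shows that they are close at low frequencies, and a Gaussian integration by parts, together with Cram\'er's condition, shows that both are negligible at high frequencies. The proof works for all real $p\ge1$ and reduces the constant to a single power of one moment. One further step allows $\tau=0$.
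\end{abstract}

\section{Introduction}

Given an integer $q\ge1$, let $X,X_1,X_2,\dots$ be i.i.d.\ centred random vectors in $\RR^q$ with characteristic function $\chi$, whose covariance $\Sigma$ has eigenvalues $0<\lambda_1\le\dots\le\lambda_q$. Put $Y_m=m^{-1/2}(X_1+\dots+X_m)$ and let $\xi_\Sigma$ have law $\mathcal N(0,\Sigma)$. The question is how well $Y_m$ can be imitated by a simple function of $\xi_\Sigma$. The error is measured in the Vaserstein (Wasserstein) distance
\[
\wass_p(U,V)=\inf\big(\ex|U'-V'|^p\big)^{1/p},
\]
where the infimum runs over all couplings $(U',V')$ of the laws of $U$ and $V$.

On the line, the rate $\wass_p(Y_m,\xi_\Sigma)=O(m^{-1/2})$ goes back to Rio \cite{rio} and, for general $p$, to Bobkov \cite{bobkov}. In higher dimensions it was obtained for $p\ge2$ by Bonis \cite{bonis1} using Stein's method; refinements are due to Bonis \cite{bonis2} and to Fang, Su, Wang and Wang \cite{fang}. Lattice distributions admit no better rate, so some regularity is needed to go further. Fathi \cite{fathi} works under a Poincar\'e inequality. A much weaker assumption is \textbf{Cram\'er's condition}
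\[
\limsup_{|u|\to\infty}|\chi(u)|<1.
\]
Under this condition Bobkov \cite{bobkov} (Theorem 1.3) reached the rate $O(m^{-(n-2)/2})$ for $q=1$, when $\ex|X|^{p(n-2)+2}<\infty$ and the first $n-1$ moments of $X$ are normal.

When the moments do not match, the normal vector has to be corrected. Davie \cite{davie} constructed gradient polynomial maps $p_j:\RR^q\to\RR^q$, which generalise the Cornish--Fisher polynomials \cite{cf}, and used the perturbation
\[
\mathbf p_{m,l}(x)=x+\sum_{j=1}^l m^{-j/2}p_j(x)
\]
to approximate sums with all moments finite. The main theorem of Zh\=ang \cite{zhang} (Theorem 2.7 of the arXiv version) is the finite-moment form of that result. It states that if $n\ge3$, $p$ is even, Cram\'er's condition holds and $\ex|X|^{p(n-2)+2+\tau}<\infty$ for some $\tau\in(0,1)$, then
\begin{equation}\label{goal}
\wass_p\big(Y_m,\mathbf p_{m,n-3}(\xi_\Sigma)\big)\le C_{p,q,n,\tau}\,\Xi_X\,m^{-(n-2)/2}
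\end{equation}
for $m$ beyond an explicit threshold, where $\Xi_X$ depends on the law of $X$ only through $\Sigma$ and absolute moments. The recent couplings of Cattaneo, Masini and Underwood \cite{cmu} exploit higher moments without Cram\'er's condition, but their rates stay short of $m^{-1/2}$. I know of no proof of \eqref{goal} for general $n$ and $q$ other than that of \cite{davie,zhang}.

That proof compares both laws with a signed Edgeworth density. For $Y_m$ this takes a local limit theorem, derived from an expansion of the characteristic function with a Gaussian-weighted remainder. For the perturbed normal vector it takes Davie's density expansion (Proposition 1 in \cite{davie}), which involves inverting a polynomial map that need not be injective. The constants are then followed through an induction on Hermite expansions.

It will be shown that these three steps can be dispensed with. The key observation is that the characteristic function of a perturbed normal vector is smaller than any power of $1/m$ at frequencies beyond $m^{\eta}$, however small $\eta>0$ is (Lemma \ref{decay}). Cram\'er's condition gives the same for $Y_m$. The two functions therefore need to be compared only for $|z|\le m^\eta$. There a crude Taylor remainder, growing polynomially in $z$, is good enough, because the spare moment $\tau$ pays for the growth. The constants are handled by one change of scale at the outset.

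Several ingredients are borrowed. The polynomials $p_j$, and the plan of expanding to order $p(n-2)$ before taking a $p$-th root in a weighted total variation bound, are Davie's. The use of an even moment to control the tail of $Y_m$ is taken from \cite{zhang}. Lemma \ref{sum} and the scaling by a Lyapunov ratio are classical, see \cite{br,petrov}, and Lemma \ref{decay} is an instance of the method of non-stationary phase. Everything that is used is proved below.

Section 2 proves \eqref{goal}. Section 3, which is not needed for that purpose, removes $\tau$.

Throughout, $\xi$ is a standard normal vector in $\RR^q$ with density $\phi$, and $[\cdot]$ is the integer part. The constants $C$, and those implied by $O(\cdot)$, depend only on the numerical parameters $q,s,p,n,\tau$ and on any subscript, but not on $m$ or on the law of $X$. A polynomial is called \emph{tame} if its degree and its coefficients are bounded by such a constant.

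\section{A Coupling via Characteristic Functions}

Fix a real number $s\ge1$ with $\ex|X|^{s+2}<\infty$, and put
\[
r=[s],\qquad Z=\Sigma^{-1/2}X,\qquad S=\Sigma^{-1/2}Y_m,\qquad
b=\big(\ex|Z|^{s+2}\big)^{1/s},\qquad t=b\,m^{-1/2}.
\]
The number $t$ will be the small parameter. Since $\ex|Z|^2=q$, H\"older's inequality gives
\begin{equation}\label{holder}
b\ge1,\qquad \ex|Z|^{j+2}\le q\,b^j\quad(0\le j\le s).
\end{equation}

\subsection{Estimates for the Normalised Sum}

Let $\psi$ be the characteristic function of $S$ and let $\mu_\alpha$, $\alpha\in\NN^q$, be the cumulants of $Z$. For real $\theta$ define
\[
K_\theta(z)=-\tfrac12|z|^2+\sum_{j=1}^r\theta^j\Lambda_j(iz),\qquad
\Lambda_j(w)=b^{-j}\sum_{|\alpha|=j+2}\frac{\mu_\alpha}{\alpha!}\,w^\alpha .
\]
Then $K_t$ is the Taylor polynomial of $\log\psi$ of order $r+2$, so that
\begin{equation}\label{moments}
\ex S^\alpha=(-i\partial_z)^\alpha e^{K_t(z)}\big|_{z=0}\qquad(|\alpha|\le r+2).
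\end{equation}
Cram\'er's condition enters only through the number
\[
\gamma=\sup\big\{|\chi(u)|:\ \ex|u\cdot X|^3>\ex|u\cdot X|^2\big\},
\]
which is unchanged when $X$ is replaced by $Z$. Every $u$ in this supremum has $|u|>\lambda_1/\ex|X|^3$. If $|\chi(u)|=1$, then $|\chi|=1$ at all integer multiples of $u$. Hence, by continuity, Cram\'er's condition implies $\gamma<1$.

\begin{lemma}\label{sum}
The polynomials $\Lambda_j$ are tame, and with $c=1/(4\sqrt q)$,
\begin{align}
\psi(z)&=\exp\big(K_t(z)+O(t^s|z|^{s+2})\big)&&\text{for }t|z|\le c,\label{low}\\
|\psi(z)|&\le e^{-|z|^2/3}+\gamma^m&&\text{for all }z\in\RR^q.\label{high}
\end{align}
\end{lemma}

\begin{proof}
Write $\ex e^{iu\cdot Z}=M(u)+\rho(u)$, where $M(u)=\sum_{j=0}^{r+2}\ex(iu\cdot Z)^j/j!$. As $r\le s<r+1$, Taylor's theorem gives, for real $u$,
\begin{equation}\label{rho}
|\rho(u)|\le\ex|u\cdot Z|^{s+2}\le|u|^2(b|u|)^s.
\end{equation}
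On the complex ball $b|u|\le2c$ one has $|M(u)-1|\le q|u|^2\le1/4$ by \eqref{holder}. So $\log M$ is holomorphic there and $|\log M(u)|\le2q|u|^2$. By Cauchy's inequalities on complex lines through $0$, its homogeneous part of degree $j+2$ is bounded by $2q|u|^2(b|u|/2c)^j$. For $1\le j\le r$ this part is $b^j\Lambda_j(iu)$, so $\Lambda_j$ is tame. For $b|u|\le c$ the parts with $j>r$ add up to $O(|u|^2(b|u|)^{r+1})$. Taking $u=m^{-1/2}z$ one obtains, for $t|z|\le c$,
\begin{equation}\label{exact}
\psi(z)=\exp\Big(K_t(z)+m\log\Big(1+\frac{\rho(u)}{M(u)}\Big)+O(t^{r+1}|z|^{r+3})\Big),
\end{equation}
and \eqref{low} follows from \eqref{rho}.

If $\ex|u\cdot Z|^3\le|u|^2$, then $|u|\le1$ by Jensen's inequality, and $|\ex e^{iu\cdot Z}|\le1-\frac12|u|^2+\frac16|u|^2\le e^{-|u|^2/3}$. Otherwise $|\ex e^{iu\cdot Z}|\le\gamma$. This proves \eqref{high}.
\end{proof}

\subsection{Estimates for Perturbed Normal Distributions}

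For polynomial maps $v_1,\dots,v_r:\RR^q\to\RR^q$ write
\[
T_\theta(x)=x+\sum_{j=1}^r\theta^jv_j(x),\qquad \varphi_\theta(z)=\ex e^{iz\cdot T_\theta(\xi)}.
\]
The function $\varphi_\theta(z)$ is smooth in $(\theta,z)$ and may be differentiated under the expectation. The $v_j$ are chosen to give it the same first Taylor coefficients in $\theta$ as $e^{K_\theta(z)}$.

\begin{lemma}\label{poly}
There are unique maps $v_1,\dots,v_r$, each of the form $\Sigma^{-1}\nabla F$ with $F$ a real polynomial, such that
\begin{equation}\label{match}
\partial_\theta^j\big(\varphi_\theta(z)-e^{K_\theta(z)}\big)\big|_{\theta=0}=0\qquad(0\le j\le r,\ z\in\RR^q).
\end{equation}
These maps are tame.
\end{lemma}

\begin{proof}
For a polynomial $F$ let $\bar F(w)=\ex F(w+\xi)$. The linear map $F\mapsto\bar F$ commutes with $\nabla$ and preserves leading terms, so it is a bijection on the real polynomials of degree at most any given number. Completing the square gives $\ex[F(\xi)e^{iz\cdot\xi}]=e^{-|z|^2/2}\bar F(iz)$. Thus, with $w=iz$, the condition \eqref{match} for a given $j\ge1$ reads
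\[
w\cdot\bar v_j(w)=A_j(w),
\]
where $A_j$ is a real polynomial with $A_j(0)=0$. Its coefficients are universal polynomials in those of $\Lambda_1,\dots,\Lambda_j$ and $v_1,\dots,v_{j-1}$, so by induction it is tame.

Take orthonormal coordinates in which $\Sigma$ is diagonal. The operator $w\cdot\Sigma^{-1}\nabla$ multiplies $w^\alpha$ by $\sum_l\alpha_l/\lambda_l$, which is positive for $\alpha\ne0$. So there is exactly one solution $\bar v_j$ of the required form. It is obtained from $A_j$ by replacing each $w^\alpha$ with $\Sigma^{-1}\nabla w^\alpha\big/\sum_l(\alpha_l/\lambda_l)$. The coefficients of this vector lie in $[0,1]$ whatever $\Sigma$ is, hence $\bar v_j$ and $v_j$ are tame.
\end{proof}

Fix these $v_j$ from now on. In the original coordinates they become the gradient maps
\begin{equation}\label{pj}
p_j(x)=b^j\,\Sigma^{1/2}v_j(\Sigma^{-1/2}x),
\end{equation}
and Remark \ref{same} checks that these are the polynomials of \cite{davie,zhang}. The next lemma takes the place of the density expansion.

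\begin{lemma}\label{decay}
If $t\le1$, then $|\varphi_t(z)|\le C_L\,(t+|z|^{-1})^L$ for all $z\ne0$ and $L\in\NN$.
\end{lemma}

\begin{proof}
Let $\partial_\nu$ be the derivative in $x$ in the direction $\nu=z/|z|$. Then $\partial_\nu e^{iz\cdot T_t}=i|z|(1+ta)e^{iz\cdot T_t}$, where $a=\sum_jt^{j-1}\nu\cdot\partial_\nu v_j$ is tame. For any polynomial $F$, integrating $F\phi\,\partial_\nu e^{iz\cdot T_t}$ by parts gives
\[
\ex\big[F(\xi)e^{iz\cdot T_t(\xi)}\big]=\ex\big[(\mathcal AF)(\xi)e^{iz\cdot T_t(\xi)}\big],\qquad
\mathcal AF=\frac{(\nu\cdot x)F-\partial_\nu F}{i|z|}-taF.
\]
Applying this $L$ times, starting from $F=1$, yields $|\varphi_t(z)|\le\ex|(\mathcal A^L1)(\xi)|\le C_L(t+|z|^{-1})^L$.
\end{proof}

\begin{proposition}\label{compare}
If $t\le1$, then for all $z\in\RR^q$ and $|\alpha|\le r+2$,
\[
|\psi(z)-\varphi_t(z)|\le Ct^s(1+|z|)^{3s},\qquad |\ex S^\alpha-\ex T_t(\xi)^\alpha|\le Ct^s.
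\]
\end{proposition}

\begin{proof}
Put $y=t(1+|z|)^3$. The first claim is trivial if $y>c$, so let $y\le c$ and $0\le\theta\le t$. Since $|\Lambda_j(iz)|\le C(1+|z|)^{3j}$, one has $|e^{K_\theta(z)}|\le C$ and $|\partial_\theta^lK_\theta(z)|\le C(1+|z|)^{3l}$ for $l\ge1$. The $(r+1)$-th derivative in $\theta$ of $e^{K_\theta(z)}$ is therefore $O((1+|z|)^{3(r+1)})$, while that of $\varphi_\theta(z)$ is $O((1+|z|)^{r+1})$. By \eqref{match} and Taylor's theorem,
\begin{equation}\label{taylor}
|e^{K_t(z)}-\varphi_t(z)|\le Cy^{r+1}.
\end{equation}
Also $|\psi(z)-e^{K_t(z)}|\le Cy^s$ by \eqref{low}, because $t^s|z|^{s+2}\le y^s\le1$. The first claim follows.

By \eqref{moments}, the difference of moments is the value at $\theta=t$ of $(-i\partial_z)^\alpha(e^{K_\theta}-\varphi_\theta)(0)$. This is a tame polynomial in $\theta$, and it is divisible by $\theta^{r+1}$ by \eqref{match}.
\end{proof}

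\subsection{The Main Bound and its Consequences}

\begin{theorem}\label{main}
Let $p\ge1$ be real, $n\ge3$ an integer and $\tau\in(0,1)$. Put $k=n-2$ and $s=pk+\tau$, and suppose that $\ex|X|^{s+2}<\infty$. Then for every $m\ge1$,
\begin{equation}\label{bound}
\wass_p\big(Y_m,\mathbf p_{m,n-3}(\xi_\Sigma)\big)\le C\,\lambda_q^{1/2}\big(\ex|\Sigma^{-1/2}X|^{s+2}\big)^{k/s}\,(1+\Gamma_m)^{1/p}\,m^{-k/2},
\end{equation}
where $\Gamma_m=\gamma^m\,m^{(k(p+q)+1)/2}$. Under Cram\'er's condition $\Gamma_m\to0$, and so \eqref{goal} holds.
\end{theorem}

\begin{proof}
By \eqref{pj} it is enough to show that
\begin{equation}\label{scaled}
\wass_p\Big(S,\ \xi+\sum_{j=1}^{k-1}t^jv_j(\xi)\Big)\le C(1+\Gamma_m)^{1/p}\,t^k.
\end{equation}
Let $d$ be the least even integer with $d\ge p$. Since $d<p+2<r+3$, one has $d\le r+2$. By \eqref{moments}, $\ex|S|^d$ is a tame polynomial in $t$ of degree at most $d$. So if $t>1$, both vectors in \eqref{scaled} have $L^p$-norm $O(t^k)$ and the claim holds.

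Now let $t\le1$. Take an independent standard normal vector $\zeta$, and let $f$ and $g$ be the densities of
\[
U=S+t^k\zeta\qquad\text{and}\qquad V=T_t(\xi)+t^k\zeta .
\]
These vectors differ from the two in \eqref{scaled} by $O(t^k)$ in $L^p$, so it remains to bound $\wass_p(U,V)$. Leave the common mass $\min(f,g)$ in place and couple the rest arbitrarily (cf.\ Proposition 7.10 in \cite{villani}). With $\omega(x)=1+|x|^d\ge|x|^p$, this gives
\begin{equation}\label{tv}
2^{1-p}\,\wass_p(U,V)^p\le\int\omega\,|f-g|=\int\omega\,(f-g)+2\int\omega\,(g-f)^+ .
\end{equation}
The first integral on the right is $O(t^s)$ by Proposition \ref{compare}, since $x\mapsto\ex\,\omega(x+t^k\zeta)$ is a tame polynomial of degree $d$.

For the second integral let $1\le R\le1/t$ and $L\in\NN$. On $\{|x|>R\}$ use $(g-f)^+\le g$ and $\ex[\omega(V)|V|^L]\le C_L$. Then
\begin{equation}\label{space}
\int\omega\,(g-f)^+\le CR^{d+q}\,\|f-g\|_\infty+C_LR^{-L}.
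\end{equation}
Split the frequencies at the same radius. Proposition \ref{compare} applies for $|z|\le R$. For $|z|>R$, \eqref{high} and Lemma \ref{decay} give $|\psi|+|\varphi_t|\le C_LR^{-L}+\gamma^m$. Hence, by Fourier inversion,
\begin{equation}\label{freq}
\|f-g\|_\infty\le\int|\psi(z)-\varphi_t(z)|\,e^{-t^{2k}|z|^2/2}\,\td z\le Ct^sR^{3s+q}+C_L\,t^{-kq}(R^{-L}+\gamma^m).
\end{equation}
Altogether,
\[
\wass_p(U,V)^p\le Ct^sR^{3s+d+2q}+C_LR^{d+q}\,t^{-kq}(R^{-L}+\gamma^m).
\]
Choose $R=t^{-\eta}$ with $\eta=\tau/(3s+d+2q)$. The first term is then $Ct^{pk}$, and $1\le R\le R^{d+q}\le1/t$. Choose $L$ with $\eta L\ge k(p+q)+1$. As $m^{-1/2}\le t$, one gets $R^{-L}+\gamma^m\le(1+\Gamma_m)\,t^{k(p+q)+1}$. So the second term is at most $C(1+\Gamma_m)t^{pk}$, and \eqref{scaled} follows.
\end{proof}

The next two remarks confirm that Theorem \ref{main} contains the theorem of \cite{zhang}, with the same range of $m$ and the same polynomials.

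\begin{remark}
The threshold in \cite{zhang} requires, among other things, that
\[
\bar\gamma^m\,m^{(q+1)(pk+3)/2}\le(\det\Sigma)^{-1/2}\lambda_1^{-3(pk+1)/2}\big(1\vee\ex|X|^{s+2}\big)^{pk},
\]
where $\bar\gamma$ bounds $|\chi|$ outside a ball about $0$ of radius at most $\lambda_1/\ex|X|^3$. Since $\gamma\le\bar\gamma$ and $k(p+q)+1\le(q+1)(pk+3)$, the right-hand side also bounds $\Gamma_m$. Thus \eqref{bound} gives \eqref{goal} for every $m$ admitted there, with $\Xi_X$ depending on the law of $X$ only through $\Sigma$ and $\ex|X|^{s+2}$.
\end{remark}

\begin{remark}\label{same}
Let $\phi_\Sigma$ be the density of $\xi_\Sigma$. The Edgeworth polynomial $Q_j$ is defined by the property that $\int e^{iz\cdot x}\phi_\Sigma(x)Q_j(x)\,\td x$ is the coefficient of $\eps^j$ in $\exp K_{b\eps}(\Sigma^{1/2}z)$. In \cite{davie,zhang} the $p_j$ are the gradient polynomials for which $\mathbf p_\eps(x)=x+\sum_{j=1}^r\eps^jp_j(x)$ and $\mathcal Q_\eps=1+\sum_{j=1}^r\eps^jQ_j$ satisfy
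\[
(\phi_\Sigma\mathcal Q_\eps)(\mathbf p_\eps(x))\,\det\mathrm D\mathbf p_\eps(x)\equiv\phi_\Sigma(x)\pmod{\eps^{r+1}}
\]
as power series in $\eps$. Let $H$ be smooth with compact support in an open ball $B$. For small $\eps$, the map $\mathbf p_\eps$ is a diffeomorphism from $B$ onto a set containing that support. Multiply the congruence by $H(\mathbf p_\eps(x))$, integrate over $B$, change variables on the left and compare coefficients. This gives
\[
\int H\phi_\Sigma Q_j=\frac1{j!}\,\ex\Big[\partial_\eps^jH(\mathbf p_\eps(\xi_\Sigma))\big|_{\eps=0}\Big]\qquad(1\le j\le r).
\]
By a smooth cut-off and dominated convergence the identity extends to $H(x)=e^{iz\cdot x}$, for which it is \eqref{match} in the original coordinates. By the uniqueness in Lemma \ref{poly}, these $p_j$ coincide with \eqref{pj}.
\end{remark}

For example, when $q=1$ and $\Sigma=1$, the first equation in Lemma \ref{poly} is $w\,\bar p_1(w)=\frac16w^3\,\ex X^3$. Its solution is the Cornish--Fisher term $p_1(x)=\frac16(x^2-1)\,\ex X^3$. In any dimension, if $\Lambda_1,\dots,\Lambda_{n-3}$ vanish then so do $v_1,\dots,v_{n-3}$, which gives the following.

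\begin{corollary}\label{matching}
In the setting of Theorem \ref{main}, assume Cram\'er's condition and that $\ex X^\alpha=\ex\xi_\Sigma^\alpha$ for $|\alpha|\le n-1$. Then $m^{(n-2)/2}\,\wass_p(Y_m,\xi_\Sigma)$ is bounded in $m$.
\end{corollary}

\section{Application to the Endpoint Moment Condition}

The spare moment $\tau$ served only to absorb powers of $R$. One can do without it by separating from $\psi$ the term linear in $\rho$ and estimating that term in the space variable, as in Lindeberg's replacement method.

\begin{theorem}
Theorem \ref{main} and Corollary \ref{matching} also hold for $\tau=0$.
\end{theorem}

\begin{proof}
Now $s=pk\ge1$, so Sections 2.1 and 2.2 still apply. Keep the notation of the proof of Theorem \ref{main}; as there, one may assume $t\le1$. Define
\[
D(x,x')=\phi(x-x')-\sum_{j=0}^{r+2}\frac{(-x'\cdot\nabla)^j\phi(x)}{j!},\qquad h(x)=m\,\ex D(x,m^{-1/2}Z).
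\]
For $|x'|\le1$ the integral $\int\omega(x)|D(x,x')|\,\td x$ is $O(|x'|^{r+3})$ by Taylor's theorem. For $|x'|>1$ it is $O(|x'|^{r+2})$ term by term, because $d\le r+2$. In both cases it is $O(|x'|^{s+2})$, and so $\int\omega|h|\le Ct^s$. With $u=m^{-1/2}z$, the Fourier transform of $h$ is
\[
\hat h(z)=\int e^{iz\cdot x}h(x)\,\td x=m\rho(u)\,e^{-|z|^2/2},
\]
and $|\hat h(z)|\le|z|^{s+2}e^{-|z|^2/2}$ by \eqref{rho}.

Suppose $y=t(1+|z|)^3\le c$. Then $m|\rho(u)|\le y^s$, while $M(u)-1$, $\rho(u)$ and $e^{K_t(z)}-e^{-|z|^2/2}$ are all $O(y)$. Since $2s\ge s+1\ge r+1$, \eqref{exact} gives $\psi=e^{K_t}+\hat h+O(y^{r+1})$. Together with \eqref{taylor} this shows that
\[
|\psi(z)-\varphi_t(z)-\hat h(z)|\le Ct^{r+1}(1+|z|)^{3(r+1)},
\]
and for $y>c$ the same bound is trivial.

Let $\tilde h$ be the convolution of $h$ with the density of $t^k\zeta$. As $\omega(x+x')\le C\omega(x)\omega(x')$, one still has $\int\omega|\tilde h|\le Ct^s$. Therefore \eqref{space} holds with $\|f-g-\tilde h\|_\infty$ in place of $\|f-g\|_\infty$, at the cost of an extra term $Ct^s=Ct^{pk}$. Since $|\hat h(z)|\le C_LR^{-L}$ for $|z|>R$, this new norm is bounded by the right-hand side of \eqref{freq} with $r+1$ in place of $s$. The proof ends as before, now with $\eta=(r+1-s)/(3(r+1)+d+2q)>0$.
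\end{proof}

In particular, the rate in Bobkov's theorem \cite{bobkov} holds in every dimension under his moment condition $\ex|X|^{p(n-2)+2}<\infty$.

\begin{thebibliography}{99}

\bibitem{br} \textsc{Bhattacharya, R. N., and Ranga Rao, R.} \emph{Normal Approximation and Asymptotic Expansions}. Wiley, 1976.

\bibitem{bobkov} \textsc{Bobkov, S. G.} Berry--Esseen bounds and Edgeworth expansions in the central limit theorem for transport distances. \emph{Probab. Theory Relat. Fields 170} (2018), 229--262.

\bibitem{bonis1} \textsc{Bonis, T.} Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. \emph{Probab. Theory Relat. Fields 178} (2020), 827--860.

\bibitem{bonis2} \textsc{Bonis, T.} Improved rates of convergence for the multivariate central limit theorem in Wasserstein distance. arXiv:2305.14248.

\bibitem{cmu} \textsc{Cattaneo, M. D., Masini, R. P., and Underwood, W. G.} Higher-order Yurinskii coupling. arXiv:2611.41795 (2026).

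\bibitem{cf} \textsc{Cornish, E. A., and Fisher, R. A.} Moments and cumulants in the specification of distributions. \emph{Rev. Inst. Int. Statist. 5} (1938), 307--320.

\bibitem{davie} \textsc{Davie, A. M.} Polynomial perturbations of normal distributions. Preprint, \url{https://webhomes.maths.ed.ac.uk/~sandy/polg.pdf}. Numbering as cited in \cite{zhang}.

\bibitem{fang} \textsc{Fang, X., Su, Z.-Y., Wang, J., and Wang, X.} Sharp fourth-moment Wasserstein CLT bounds. arXiv:2610.35354 (2026).

\bibitem{fathi} \textsc{Fathi, M.} Higher-order Stein kernels for Gaussian approximation. \emph{Studia Math. 256} (2021), 241--258.

\bibitem{petrov} \textsc{Petrov, V. V.} \emph{Sums of Independent Random Variables}. Springer, 1975.

\bibitem{rio} \textsc{Rio, E.} Upper bounds for minimal distances in the central limit theorem. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat. 45} (2009), 802--817.

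\bibitem{villani} \textsc{Villani, C.} \emph{Topics in Optimal Transportation}. American Mathematical Society, 2003.

\bibitem{zhang} \textsc{Zh\=ang, X.} A multi-dimensional central limit bound and its application to the Euler approximation for L\'evy-SDEs. \emph{ESAIM Probab. Stat. 23} (2019), 112--135. arXiv:1609.08037.

\end{thebibliography}
\end{document}
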